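\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ualg}{\mathcal{U}}
\newcommand{\smod}{\mathcal{S}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\arc}{\mathbf{a}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{Q}[lem]{Question}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\title{Defining relations for flagged Schur modules and generalized Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watanabe showed that, in characteristic zero, a Kra\'skiewicz-Pragacz module is presented by powers of root vectors. We give presentations, in every characteristic, of the generalized Demazure modules of all reduced words in all finite types, and a combinatorial presentation over $\ZZ$ of the flagged Schur modules of all strongly separated diagrams. We decide for which of these diagrams root powers suffice, and we find the minimal relations of Kra\'skiewicz-Pragacz modules over every field. We also prove that arbitrary diagrams admit no characteristic-free presentation: the dimension of a flagged Schur module can drop in any prescribed positive characteristic.
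\end{abstract}

\section{Introduction}
A diagram $D$, that is, a list of subsets of $\{1,\ldots,n\}$, determines a cyclic module $\smod_D$ over the upper triangular matrices, the flagged Schur module. Nested subsets give the Demazure modules of type A. The inversion diagram of a permutation $w$ gives the Kra\'skiewicz-Pragacz module, or KP module, $\smod_w$, whose character is a Schubert polynomial \cite{KP}. This paper is about the relations satisfied by the generator $u_D$ of $\smod_D$.

Some relations are evident. If $m_{ij}$ of the subsets contain $j$ but not $i$, then $e_{ij}^{m_{ij}+1}u_D=0$. For Demazure modules such root powers are defining relations, by theorems of Joseph \cite{Jos}, Polo \cite{Pol} and Mathieu \cite{Mat}. Watanabe proved the same for KP modules in characteristic zero \cite[Theorem 4.1]{W1}. This is the basis of his criteria for KP filtrations, and hence of his later work on tensor products and Ringel duality \cite{W2,W3}. He also observed that the statement fails already for $D=(\{2\},\{3\})$ \cite[Remark 4.2]{W1}.

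The diagrams just mentioned are all strongly separated, or equivalently \%-avoiding \cite{LZ,RS}. Magyar identified the modules of such diagrams with the duals of spaces of sections on Bott-Samelson varieties \cite{Mag2}, so they are generalized Demazure modules in the sense of \cite{LLM}. Characters and bases of these modules are known. The presentations that we know of, beyond those above, concern particular families: some modules for current algebras \cite{Nao,Rav}, and recently the Kostant-Kumar modules \cite{GRV}.

We first find defining relations for the generalized Demazure module of any reduced word, in any finite type and any characteristic (Theorem \ref{general}). In type A they become sums over matrices with prescribed row and column sums, and only the pairs $i<j$ which we call essential are needed (Theorem \ref{main}). From this we obtain a necessary and sufficient condition for root powers to present the module of a strongly separated diagram (Theorem \ref{criterion}). When the condition holds we determine a minimal set of relations (Theorem \ref{minimal}). In particular, Watanabe's theorem holds over every field once divided powers are used, and we get all the groups $\Ext^1(\smod_w,K_\mu)$ (Corollary \ref{kp}).

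One would like a presentation of this sort for every diagram. We show that there is none (Theorem \ref{negative}). For every prime $\ell$ there is a diagram for which $\dim\smod_D$ is smaller in characteristic $\ell$ than in characteristic zero, so that no relations defined over $\ZZ$ can work for all fields. Moreover, even in characteristic zero, the annihilator need not be generated by the relations which bound degrees along curves. All the relations in our positive results are of that kind.

The method for the positive results, namely to recognize sections by their poles along the boundary of an open orbit, is classical. Its essential input is a Borel-Weil theorem due to Kumar and Mathieu, in the form given in \cite{LM,LLM}. We do not use the results of \cite{W1}.

Section \ref{prelim} fixes notation. Section \ref{demazure} treats generalized Demazure modules. In Sections \ref{presen} and \ref{prooflem} we state and prove the presentation in type A. Section \ref{roots} concerns root powers and minimal relations, and Section \ref{arbitrary} concerns arbitrary diagrams. Section \ref{questions} lists what remains open.

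\section{Preliminaries}
\label{prelim}
Let $K$ be a field. Our statements are unaffected by field extensions, so we take $K$ algebraically closed in geometric arguments. Let $G$ be a split, simply connected, semisimple group, let $B=TN$ be a Borel subgroup, and let $x_\beta(t)$ be the root subgroups. Let $\ualg=K\otimes\ualg_\ZZ$ be the hyperalgebra of $N$, generated by the divided powers $e_\beta^{(s)}$ (see \cite[II.1]{Jan}). In characteristic zero it is the enveloping algebra, and $e_\beta^{(s)}=e_\beta^s/s!$.

The spaces $\ualg$ and $K[N]$ are graded by the root lattice and are graded duals of each other. Hence a graded left ideal of $\ualg$ is determined by its orthogonal in $K[N]$. For a weight vector $u$ in a rational $B$-module, let $F(u)\subset K[N]$ be the space of functions $g\mapsto\xi(gu)$, where $\xi$ runs over the linear forms. Then
\[
\Ann_\ualg(u)=F(u)^\perp,\qquad \dim F(u)=\dim\ualg u,\qquad F(u\otimes u')=F(u)F(u').
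\]

Let $\gamma(y,t)\in N$ depend polynomially on $t$ and on parameters $y$. For $f\in K[N]$, let $\deg_\gamma f$ be the degree in $t$ of the polynomial $f(g\gamma(y,t))$ in $(g,y,t)$. Write $f(\gamma(y,t))=\sum\langle R_{\nu,s},f\rangle y^\nu t^s$. We call the functionals $R_{\nu,s}$ the \textit{coefficients of degree $s$} of $\gamma$.

\begin{lem}
\label{duality}
Suppose that the $R_{\nu,s}$ are homogeneous elements of $\ualg$. The left ideal generated by those with $s>m$ has orthogonal $\{f:\deg_\gamma f\leq m\}$.
\end{lem}
\begin{proof}
The coefficient of $y^\nu t^s$ in $f(g\gamma(y,t))$ is a function of $g$, and its pairing with $x\in\ualg$ is $\langle xR_{\nu,s},f\rangle$.
\end{proof}

For $G=SL_n$ we take $N$ to be the upper unitriangular matrices, so that $x_{ij}(t)=1+te_{ij}$. We write $\deg_{ij}$ for $\deg_\gamma$ when $\gamma=x_{ij}(t)$.

\begin{lem}
\label{three}
Let $n=3$. If $\deg_{12}\varphi\leq a$ and $\deg_{23}\varphi\leq b$, then $\varphi$ has total degree at most $a+b$ in the entries $g_{13},g_{23}$. Consequently, for any $n$ and $i<r<j$, we have $\deg_{ij}f\leq\deg_{ir}f+\deg_{rj}f$.
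\end{lem}
\begin{proof}
Put $(x,y,z)=(g_{12},g_{23},g_{13})$. Then $\deg_{12}$ is the $x$-degree in the coordinates $(x,y,z)$, and $\deg_{23}$ is the $y$-degree in the coordinates $(x,y,z-xy)$. Both bounds pass to the components of $\varphi$ which are homogeneous in $(y,z)$. A nonzero component of degree $d>b$ is divisible by $(z-xy)^{d-b}$, so $d-b\leq a$. For the last claim, restrict $f$ to the cosets of the unitriangular group on $\{i,r,j\}$.
\end{proof}

\section{Generalized Demazure modules}
\label{demazure}
Fix a reduced word $(i_1,\ldots,i_d)$ of the longest element of the Weyl group. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. Let $\lambda_k$ be a nonnegative multiple of the fundamental weight $\varpi_{i_k}$, and let $v_k$ be a highest weight vector of the Weyl module $V(\lambda_k)$. Dots denote representatives in $G$. We put
\[
u=\dot w_1v_1\otimes\cdots\otimes\dot w_dv_d,\qquad m_k=-\sum_{h\geq k}\langle w_h\lambda_h,\beta_k^\vee\rangle .
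\]
The module $\ualg u$ is the \textit{generalized Demazure module} of \cite{LLM}. Shorter reduced words are covered by taking the last $\lambda_k$ to be zero.

Let $Z=P_{i_1}\times^B\cdots\times^BP_{i_d}/B$ be the Bott-Samelson variety, which is smooth and projective. The orbit of $z=[\dot s_{i_1},\ldots,\dot s_{i_d}]$ under $N$ is open and isomorphic to $N$. Its complement is the union of the prime divisors $Z_k=\{p_k\in B\}$. The same point has a dense $N$-orbit in the Bott-Samelson variety of any reduced word. Let $\mathcal L$ be the pullback of $\mathcal O(1)$ by the map
\[
[p_1,\ldots,p_d]\mapsto[p_1v_1\otimes p_1p_2v_2\otimes\cdots\otimes p_1\cdots p_dv_d].
\]
\begin{prop}[\cite{LLM}; for $SL_n$ see also {\cite[\S1.3]{LM}}]
\label{bw}
In any characteristic, every global section of $\mathcal L$ is the pullback of a linear form on $\bigotimes_kV(\lambda_k)$.
\end{prop}

Let $H_k=\dot w_{k-1}N\dot w_{k-1}^{-1}$. Let $H_k^+$ be its subgroup with roots $\beta_k,\ldots,\beta_d$, and let $H_k^-$ be its subgroup with roots $-\beta_1,\ldots,-\beta_{k-1}$. Each $h\in H_k$ factors uniquely as $h^+h^-$ with $h^\pm\in H_k^\pm$. Define
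\[
\gamma_k(y,t)=(y\,x_{\beta_k}(t))^+\in N,\qquad y=x_{-\beta_1}(y_1)\cdots x_{-\beta_{k-1}}(y_{k-1})\in H_k^-.
\]
The coefficients $R_{k,\nu,s}$ of $\gamma_k$ are homogeneous elements of $\ualg_\ZZ$. Explicitly, one takes
\[
e_{-\beta_1}^{(\nu_1)}\cdots e_{-\beta_{k-1}}^{(\nu_{k-1})}\,e_{\beta_k}^{(s)},
\]
commutes the negative root vectors to the right, and discards the terms in which any of them remains. For $\nu=0$ this is the root power $e_{\beta_k}^{(s)}$.

\begin{thm}
\label{general}
The left ideal $\Ann_\ualg(u)$ is generated by the $R_{k,\nu,s}$ with $s>m_k$. Equivalently,
\[
F(u)=\{f\in K[N]:\deg_{\gamma_k}f\leq m_k\ \text{for all }k\}.
\]
\end{thm}
\begin{proof}
The two statements are equivalent by Lemma \ref{duality}. We prove the second.

\textit{Step 1.} If $h<k$, then $H_k^+$ fixes $\dot w_hv_h$. If $h\geq k$, then $H_k^-$ fixes $\dot w_hv_h$, so that $\gamma_k(y,t)\dot w_hv_h=yx_{\beta_k}(t)\dot w_hv_h$. As $\dot w_hv_h$ is extremal, this has degree exactly $-\langle w_h\lambda_h,\beta_k^\vee\rangle$ in $t$. Thus $\gamma_k(y,t)u$ has degree exactly $m_k$ for every $y$. This gives the inclusion $\subset$.

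\textit{Step 2.} We claim that the points $\lim_{t\to\infty}g\gamma_k(y,t)z$, for $g\in N$ and $y\in H_k^-$, form a dense subset of $Z_k$.

Let $Y\subset Z$ be the set of points $[\dot s_{i_1},\ldots,\dot s_{i_{k-1}},p_k,\ldots,p_d]$. Let $h\in H_k$ act on $Y$ by replacing $p_k$ with $\dot w_{k-1}^{-1}h\dot w_{k-1}p_k$, and denote this action by $*$. For $h\in H_k^+$ we have $\dot w_c^{-1}h\dot w_c\in N$ for all $c<k$, so $*$ agrees with the usual action. For $h\in H_k^-$ we have $\dot w_c^{-1}h\dot w_c\in N$ for all $c\geq k-1$, so $h*z=z$. Therefore
\[
\gamma_k(y,t)z=y*(x_{\beta_k}(t)*z).
\]
Put $\alpha=\alpha_{i_k}$, and let $U_\alpha$ be its root subgroup. For $t\neq0$ we have $x_\alpha(t)\dot s_{i_k}\in x_{-\alpha}(\pm t^{-1})TU_\alpha$. Since the word is reduced, $TU_\alpha$ fixes $[\dot s_{i_{k+1}},\ldots,\dot s_{i_d}]$. Hence $x_{\beta_k}(t)*z$ tends to the point $z_k$ obtained from $z$ by replacing $\dot s_{i_k}$ with $1$.

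The limit points therefore form the set $N(H_k^-*z_k)=N(H_k*z_k)$. The word $(i_{k+1},\ldots,i_d)$ is reduced, so $H_k*z_k$ is dense in $Y\cap Z_k$. The word $(i_1,\ldots,i_{k-1})$ is reduced, so $N(Y\cap Z_k)$ is dense in $Z_k$. This proves the claim.

\textit{Step 3.} Let $f$ satisfy all the degree bounds. Define a section $\sigma$ of $\mathcal L$ on $Nz$ by requiring that $\sigma(gz)$ take the value $f(g)$ on $gu$. Suppose that $\sigma$ has a pole along $Z_k$. Then $\sigma^{-1}$ is regular and zero at the points of a dense open subset of $Z_k$. By Step 2, some curve $g\gamma_k(y,t)z$ has its limit in this subset, so $\sigma$ has a pole at $t=\infty$ along that curve. By Step 1, $t^{-m_k}g\gamma_k(y,t)u$ trivializes $\mathcal L^{-1}$ on the curve near $t=\infty$. But its pairing with $\sigma$ is $t^{-m_k}f(g\gamma_k(y,t))$, which is regular there. This is a contradiction. So $\sigma$ extends to $Z$, and $f\in F(u)$ by Proposition \ref{bw}.
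\end{proof}

\section{Annihilator of the lowest weight vector}
\label{presen}
From now on $G=SL_n$, and $u_1,\ldots,u_n$ is the standard basis of $K^n$. Intervals are intervals of integers. A \textit{diagram} $D$ is a finite list of subsets of $[1,n]$, called its \textit{columns}; repetitions are allowed. Put
\[
u_C=\bigwedge_{c\in C}u_c,\qquad u_D=\bigotimes_{C\in D}u_C,\qquad\smod_D=\ualg u_D,\qquad F_D=F(u_D).
\]
For $i<j$, let $m_{ij}=m_{ij}(D)$ be the number of columns containing $j$ but not $i$.

We write $P<Q$ if every element of $P$ is less than every element of $Q$. The diagram is \textit{strongly separated} if any two columns satisfy $C\setminus C'<C'\setminus C$ or $C'\setminus C<C\setminus C'$.

Let $i<r<j$. We call $r$ \textit{upper} for $(i,j)$ if some column meets $\{i,r,j\}$ in $\{r\}$, and \textit{lower} if some column meets it in $\{i,j\}$. The number of columns of these two kinds is
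\[
m_{ir}+m_{rj}-m_{ij}.
\]
In particular the $m_{ij}$ satisfy the triangle inequality. The pair $(i,j)$ is \textit{essential} if every $r$ between $i$ and $j$ is upper or lower. In a strongly separated diagram no $r$ is both.

An \textit{arc} on $[i,j]$ is a partition $\arc=(I,J)$ of $[i,j]$ with $i\in I$ and $j\in J$; the name comes from \cite{Rea}. Put
\[
X_\arc(a,b)=\sum_{p\in I,\ q\in J,\ p<q}a_pb_qe_{pq},
\]
and let $\deg_\arc$ be the degree attached to the curve $1+tX_\arc(a,b)$. The matrices $e_{pq}$ occurring here multiply to zero. So the coefficients of degree $s$ of this curve are the elements
\[
\Gamma_\arc(\kappa)=\sum_{(c_{pq})}\ \prod_{p,q}e_{pq}^{(c_{pq})},\qquad \kappa\in\ZZ_{\geq0}^{[i,j]},\quad\sum_{p\in I}\kappa_p=\sum_{q\in J}\kappa_q=s.
\]
The sum runs over the $I\times J$ matrices of nonnegative integers, supported on $p<q$, with row sums $\kappa_p$ and column sums $\kappa_q$.

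If $D$ is strongly separated and $(i,j)$ is essential, let $\arc_{ij}$ be the arc in which $I$ consists of $i$ and the upper elements.

\begin{thm}
\label{main}
Let $D$ be strongly separated. Then $\Ann_\ualg(u_D)$ is generated by the elements $\Gamma_{\arc_{ij}}(\kappa)$ of degree greater than $m_{ij}$, where $(i,j)$ runs over the essential pairs. The same holds with $K$ replaced by any commutative ring.
\end{thm}

In characteristic zero, degree $m_{ij}+1$ is enough, since $X_\arc^s$ is a multiple of $X_\arc^{m_{ij}+1}$ in the enveloping algebra when $s>m_{ij}$.

\begin{eg}
For $D=(\{2\},\{3\})$ all three pairs are essential, and $\arc_{13}=(\{1,2\},\{3\})$. In characteristic zero the relations are $e_{12}^2$, $e_{23}^2$, $e_{13}^2$ and $e_{13}e_{23}$. The last one removes the extra weight $(1,2,-1)$ found in \cite[Remark 4.2]{W1}.
\end{eg}

Let $d_\arc(C)$ be the degree in $t$ of $(1+tX_\arc(a,b))u_C$ for generic $a,b$. This is the maximum of $\deg_\arc$ on $F(u_C)$. Expanding the wedge product shows that
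\begin{equation}
\label{rank}
d_\arc(C)=\operatorname{rank}\,\bigl(\chi(p<q)\bigr)_{p\in I\setminus C,\ q\in J\cap C},
\end{equation}
where $\chi$ is $1$ on true statements and $0$ on false ones. In particular $d_\arc(C)\geq m_{ij}(C)$. We call $\arc$ \textit{adapted} to $D$ if equality holds for every column. In that case $\deg_\arc f\leq m_{ij}$ for all $f\in F_D$. By \eqref{rank}, an adapted arc has all upper elements in $I$ and all lower elements in $J$. So an adapted arc on an essential pair is equal to $\arc_{ij}$.

A \textit{complete family} for $D$ is a choice of one adapted arc on each $[i,j]$ such that $F_D$ consists of all $f$ whose degree along each of these arcs is at most the corresponding $m_{ij}$. Theorem \ref{main} reduces to the following lemma, whose proof occupies the next section.

\begin{lem}
\label{key}
Let $D$ be strongly separated.
\begin{enumerate}
\item There is a complete family for $D$.
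\item Every adapted arc on $[1,n]$ belongs to some complete family.
\item Let $\arc'=(I',J')$ and $\arc''=(I'',J'')$ be any arcs on $[i,r]$ and $[r,j]$, and let $\arc=(I'\cup I'',(J'\setminus\{r\})\cup J'')$. Then $\deg_\arc f\leq\deg_{\arc'}f+\deg_{\arc''}f$ for all $f\in K[N]$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}(1) the arcs $\arc_{ij}$ are adapted, so the relations hold. Conversely, suppose that $\deg_{\arc_{ij}}f\leq m_{ij}$ for all essential pairs. By Lemma \ref{duality} we must show that $f\in F_D$. We use induction on $n$.

Let $[i,j]$ be a proper subinterval and let $g\in N$. Consider the function $x\mapsto f(gx)$ on the unitriangular group of $[i,j]$. It satisfies the hypothesis for the diagram with columns $C\cap[i,j]$, so the induction hypothesis applies to it. Therefore $\deg_\arc f\leq m_{ij}$ for every adapted arc $\arc$ on $[i,j]$. By Lemma \ref{key}(2), it remains to find one adapted arc $\arc$ on $[1,n]$ with $\deg_\arc f\leq m_{1n}$.

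If $(1,n)$ is essential, take $\arc_{1n}$. Otherwise there is an $r$ such that $m_{1r}(C)+m_{rn}(C)=m_{1n}(C)$ for every column $C$. Take adapted arcs on $[1,r]$ and $[r,n]$, and join them as in Lemma \ref{key}(3). Applying that inequality to the elements of each $F(u_C)$ shows that the resulting arc $\arc$ is adapted. Applying it to $f$ gives $\deg_\arc f\leq m_{1r}+m_{rn}=m_{1n}$. This proves the theorem over fields.

Now let $M$ be the quotient of $\ualg_\ZZ$ by the stated relations. Let $E$ be the tensor product over $\ZZ$ of the exterior powers, and let $\Lambda=\ualg_\ZZ u_D\subset E$. For every field $K$, the composite $M\otimes K\twoheadrightarrow\Lambda\otimes K\to E\otimes K$ is injective. Hence both maps are injective. Since $\Lambda$ is free and the weight components of $M$ are finitely generated, we conclude that $M\cong\Lambda$ and that $\Lambda$ is a direct summand of $E$. The statement over any commutative ring follows.
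\end{proof}

\section{Proof of Lemma \ref{key}}
\label{prooflem}
For a permutation $w$ of $[1,n]$, let $H=\dot wN\dot w^{-1}$. Its off-diagonal entries are in the positions $(p,q)$ such that $p$ precedes $q$ in the word $w(1)\cdots w(n)$. Let $H^+$ and $H^-$ be its upper and lower triangular parts, and write $h=h^+h^-$ as before. If every element of a set $P$ precedes every element of a set $Q$, then
\begin{equation}
\label{plus}
\Bigl(1+t\sum_{p\in P,\,q\in Q}a_pb_qe_{pq}\Bigr)^+=1+t\sum_{p\in P,\,q\in Q,\,p<q}a_pb_qe_{pq},
\end{equation}
because these $e_{pq}$ multiply to zero.

Suppose that $i<j$ and that $i$ immediately precedes $j$. Let $y\in H^-$. Column $i$ of $y$ has entries $a_i=1$ and $a_p$, for the $p>i$ preceding $i$. Row $j$ of $y^{-1}$ has entries $b_j=1$ and $b_q$, for the $q<j$ following $j$. All values of these $a_p$ and $b_q$ occur, as one sees from
\begin{equation}
\label{y}
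y=\Bigl(1+\sum_{p\neq i}a_pe_{pi}\Bigr)\Bigl(1-\sum_{q\neq j}b_qe_{jq}\Bigr).
\end{equation}
By \eqref{plus},
\begin{equation}
\label{crossing}
(yx_{ij}(t))^+=(yx_{ij}(t)y^{-1})^+=1+tX_\arc(a,b),
\end{equation}
where $\arc=(I,J)$ is the arc in which $I$ consists of $i$ and the elements of $[i,j]$ preceding it. The normalization $a_i=b_j=1$ does not affect degrees, since $t$ can be rescaled.

\medskip
(1): We use the following theorem of Leclerc and Zelevinsky \cite{LZ} (see also \cite{Mag2}). If $D$ is strongly separated, there is a reduced word of the longest permutation such that every column is either an initial interval of $[1,n]$ or one of the sets $w_k([1,i_k])$.

Let $\lambda_k$ be $\varpi_{i_k}$ times the multiplicity of $w_k([1,i_k])$ in $D$. Initial intervals contribute only constants to $F_D$, and the homogeneous coordinate ring of a Grassmannian is generated by the Pl\"ucker coordinates. So $F_D=F(u)$, with $u$ as in Section \ref{demazure}.

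Each pair $i<j$ corresponds to exactly one $\beta_k$, and $i$ immediately precedes $j$ in $w_{k-1}$. By \eqref{crossing}, $\deg_{\gamma_k}$ is the degree along an arc on $[i,j]$. Step 1 of the proof of Theorem \ref{general}, applied to one column at a time, shows that this arc is adapted and that $m_k=m_{ij}$. By that theorem, these arcs form a complete family.

\medskip
(2): Let $(I,J)$ be adapted, and put $A=I\setminus\{1\}$ and $A'=I\cup\{n\}$. We claim that $D$ remains strongly separated when the columns $A\subset A'$ are added. For $C\in D$, put $P=I\setminus C$ and $Q=J\cap C$.

Suppose first that $1\notin C$ and $n\in C$. The rank in \eqref{rank} is $1$, with $1\in P$ and $n\in Q$. This forces $P<Q$, as otherwise there is a triangular $2\times2$ minor equal to $1$. Both $A\setminus C$ and $A'\setminus C$ lie in $P$, and both $C\setminus A$ and $C\setminus A'$ lie in $Q$. So $C$ is strongly separated from $A$ and $A'$.

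In the other cases the rank is $0$, so $Q<P$. Then
\begin{align*}
C\setminus A&\subset Q\cup\{1\}\ <\ P\setminus\{1\}=A\setminus C,\\
C\setminus A'&=Q\setminus\{n\}\ <\ P\cup\{n\}\supset A'\setminus C.
\end{align*}
This proves the claim.

Choose a reduced word as in (1) for the enlarged diagram. It also serves for $D$, and its arc on $[1,n]$ is adapted to $A$ and $A'$. The column $A$ makes the elements of $I\setminus\{1\}$ upper, and $A'$ makes the elements of $J\setminus\{n\}$ lower. So this arc is $(I,J)$.

\medskip
(3): Write $\arc=(I,J)$. Choose $w$ so that $i,r,j$ are consecutive in this order, the other elements of $I$ precede them, and the other elements of $J$ follow them. Let $N_3\subset H^+$ be the unitriangular group on $\{i,r,j\}$. For $g\in N$ and $y\in H^-$, define a polynomial function on $N_3$ by $\varphi(x)=f(g(yx)^+)$.

If $yx=h^+h^-$, then \eqref{crossing} gives
\[
\varphi(xx_{ir}(t))=f\bigl(gh^+(h^-x_{ir}(t))^+\bigr)=f\bigl(gh^+(1+tX_{\arc'}(a,b))\bigr)
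\]
for some $a,b$. Thus $\deg_{ir}\varphi\leq\deg_{\arc'}f$. In the same way $\deg_{rj}\varphi\leq\deg_{\arc''}f$. By Lemma \ref{three}, the degree in $t$ of $\varphi(1+t(e_{ij}+a_re_{rj}))$ is at most $\deg_{\arc'}f+\deg_{\arc''}f$.

Finally take $y$ as in \eqref{y}, with $p\in I\setminus\{i,r\}$ and $q\in J\setminus\{j\}$. Then
\[
y(e_{ij}+a_re_{rj})y^{-1}=\sum_{p\in I,\,q\in J}a_pb_qe_{pq},
\]
so by \eqref{plus} the polynomial just considered is $f(g(1+tX_\arc(a,b)))$. This completes the proof of Lemma \ref{key}. \hfill$\Box$

\section{Root powers and minimal relations}
\label{roots}
Let $I_D\subset\Ann_\ualg(u_D)$ be the left ideal generated by all $e_{ij}^{(s)}$ with $s>m_{ij}$. Consider the following condition.
\begin{quote}
(R) For every essential pair $(i,j)$, every column containing $j$ but not $i$ contains all the upper elements and none of the lower elements.
\end{quote}

\begin{thm}
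\label{criterion}
Let $D$ be strongly separated. Over any field, $\Ann_\ualg(u_D)=I_D$ if and only if $D$ satisfies {\rm (R)}.
\end{thm}
\begin{proof}
Assume (R). Let $(i,j)$ be essential, with $\arc_{ij}=(I,J)$. We claim that
\begin{equation}
\label{zero}
m_{pq}=0\quad\text{for }p\in I,\ q\in J,\ p<q,\ (p,q)\neq(i,j).
\end{equation}
Indeed, a column $C$ containing $q$ but not $p$ has $d_{\arc_{ij}}(C)\geq1$. As the arc is adapted, $C$ contains $j$ but not $i$. Then (R) gives $I\setminus C=\{i\}$ and $J\cap C=\{j\}$, so $(p,q)=(i,j)$.

The factors of each monomial in $\Gamma_{\arc_{ij}}(\kappa)$ commute. By \eqref{zero}, every such monomial of degree greater than $m_{ij}$ lies in $I_D$. So $\Ann_\ualg(u_D)=I_D$ by Theorem \ref{main}.

Conversely, suppose that (R) fails for $i<r<j$ and a column $C$. Put $m=m_{ij}$. Define a root vector $e$ and a set $C'$ by
\[
\begin{array}{lll}
e=e_{rj},&C'=[1,r-1]\cup(C\cap[r,j]),&\text{if $r$ is upper and }r\notin C,\\
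e=e_{ir},&C'=[1,i-1]\cup(C\cap[i,r]),&\text{if $r$ is lower and }r\in C.
\end{array}
\]
The operator $e_{ij}^{(m)}$ replaces $j$ by $i$ in every column where this is possible. Since $r$ is not both upper and lower, it follows that $e\,e_{ij}^{(m)}u_D=0$. We show that $e\,e_{ij}^{(m)}\notin I_D$.

In both cases $eu_{C'}\neq0$, $m_{ij}(C')=0$, and $m_{pq}(C')\leq m_{pq}(C)$ for all $p<q$. Give the step $p<q$ the length $m'_{pq}=m_{pq}-m_{pq}(C')$. The direct step from $i$ to $j$ has length $m$. Let $D_0$ be $D$ with one copy of $C$ removed. Then $m'_{pq}\geq m_{pq}(D_0)$. The pair $(i,j)$ is still essential for $D_0$, because $C$ makes no element upper or lower. Hence any other increasing path from $i$ to $j$ has length at least $m_{ij}(D_0)+1=m$.

For $p\in[i,j]$, let $\phi(p)$ be the minimum of $m$ and the lengths of the increasing paths from $i$ to $p$. Put $\phi(p)=m$ for $p<i$ and $\phi(p)=0$ for $p>j$. Then $\phi(i)=0$, $\phi(j)=m$, and $\phi(q)-\phi(p)\leq m'_{pq}$ for all $p<q$. Let $D'$ consist of $C'$ and the $m$ columns $\{p:\phi(p)\geq c\}$, for $1\leq c\leq m$. We have
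\[
m_{pq}(D')=m_{pq}(C')+\max\{0,\phi(q)-\phi(p)\}\leq m_{pq},
\]
so $I_D$ kills $u_{D'}$. On the other hand $m_{ij}(D')=m$. Thus $e_{ij}^{(m)}u_{D'}=\pm u_{D''}$ for a diagram $D''$ which still has $C'$ as a column. The vector $eu_{D''}$ is a nonempty signed sum of distinct basis vectors, so it is nonzero.
\end{proof}

Put $M_{ij}=\min_{i<r<j}(m_{ir}+m_{rj})$, with $M_{i,i+1}=\infty$. The pair $(i,j)$ is essential exactly when $m_{ij}<M_{ij}$.

\begin{thm}
\label{minimal}
Let $D$ be strongly separated and satisfy {\rm (R)}. A minimal generating set of $\Ann_\ualg(u_D)$ is formed by the $e_{ij}^{(s)}$ such that
\begin{equation}
\label{mincond}
m_{ij}<s\leq M_{ij}\qquad\text{and}\qquad\binom{s}{h}=0\ \text{in $K$ for all $h$ with }m_{ij}<h<s .
\end{equation}
\end{thm}
In characteristic zero the second condition says that $s=m_{ij}+1$. In characteristic $\ell$ it says, by Lucas' theorem, that $s$ is the least multiple of some power of $\ell$ which exceeds $m_{ij}$.

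\begin{proof}
If $s>m_{ir}+m_{rj}$, then by Lemmas \ref{duality} and \ref{three}, $e_{ij}^{(s)}$ lies in the left ideal generated by the relations for $(i,r)$ and $(r,j)$. Also $e_{ij}^{(s-h)}e_{ij}^{(h)}=\binom she_{ij}^{(s)}$. By induction on $j-i$ and $s$, the listed elements generate $I_D$, which is the annihilator by Theorem \ref{criterion}.

Now fix $(i,j,s)$ satisfying \eqref{mincond}. Let $\arc_{ij}=(I,J)$ and $C=[1,i-1]\cup(I\setminus\{i\})\cup\{j\}$. We claim that $m_{pq}\geq s$ whenever $m_{pq}(C)=1$ and $(p,q)\neq(i,j)$. By \eqref{zero} we have
\[
m_{iq}=m_{iq}+m_{qj}\geq s\quad(q\in I\setminus\{i\}),\qquad m_{pj}=m_{ip}+m_{pj}\geq s\quad(p\in J\setminus\{j\}).
\]
The remaining case is $p\in J\setminus\{j\}$ and $q\in I\setminus\{i\}$ with $p<q$. There $m_{pq}=m_{ip}+m_{pq}\geq m_{iq}\geq s$. This proves the claim.

Let $\Delta(g)$ be the coefficient of $e_{ij}u_C$ in $gu_C$. Then $\Delta^s\in F(u_C^{\otimes s})$. By the claim, $\Delta^s$ is orthogonal to $\ualg e_{pq}^{(h)}$ for all $(p,q)\neq(i,j)$ and $h>m_{pq}$. Furthermore
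\[
\Delta(gx_{ij}(t))^s=(\Delta(g)+t)^s .
\]
By \eqref{mincond}, $\Delta^s$ is therefore orthogonal to $\ualg e_{ij}^{(h)}$ for all $h>m_{ij}$ with $h\neq s$, whereas $\langle e_{ij}^{(s)},\Delta^s\rangle=1$. So $e_{ij}^{(s)}$ cannot be omitted.
\end{proof}

Nested columns clearly satisfy (R), so these theorems contain the type A case of the theorem of Joseph and Polo. We turn to KP modules. Let $w$ be a permutation of the positive integers which moves finitely many points and satisfies $w(n+1)<w(n+2)<\cdots$. Its inversion diagram has the columns $C_k=\{i<k:w(i)>w(k)\}\subset[1,n]$, and
\[
m_{ij}=\#\{k>j:w(i)<w(k)<w(j)\}.
\]
The generator $u_w$ of $\smod_w$ has weight $\mathrm{code}(w)$, the Lehmer code of $w$. Let $K_\mu$ be the one-dimensional module of weight $\mu\in\ZZ^n$.

\begin{cor}
\label{kp}
Over any field, the elements $e_{ij}^{(s)}$ satisfying \eqref{mincond} form a minimal generating set of $\Ann_\ualg(u_w)$. In the category of rational modules over the upper triangular subgroup of $GL_n$, the group $\Ext^1(\smod_w,K_\mu)$ has dimension one if
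\[
\mu=\mathrm{code}(w)+s(\epsilon_i-\epsilon_j)
\]
for such a triple $(i,j,s)$, and it is zero otherwise.
\end{cor}
\begin{proof}
Let $k<h$. If $w(k)>w(h)$, then $C_k\subset C_h$. Otherwise $C_k\setminus C_h<C_h\setminus C_k$, the first set lying below $k$ and the second not. So the diagram is strongly separated.

To check (R), let $(i,j)$ be essential with $m_{ij}>0$. Then $w(i)<w(j)$. Suppose that some $r$ between $i$ and $j$ has $w(i)<w(r)<w(j)$, and take the largest one. It is not lower, since a column containing $i$ and $j$ contains $r$. If $C_k$ contains $r$ but not $i$, then $k>r$ and $w(i)<w(k)<w(r)$. The choice of $r$ forces $k>j$, and so $j\in C_k$. Thus $r$ is not upper either, a contradiction.

So there are two possibilities for $r$. If $w(r)>w(j)$, then $C_j$ makes $r$ upper, and $r$ lies in every column containing $j$. If $w(r)<w(i)$, then every column containing $r$ contains $i$. So $r$ is lower, and it lies in no column which omits $i$. Hence (R) holds, and Theorem \ref{minimal} applies.

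Finite-dimensional rational modules are the same as finite-dimensional $\ZZ^n$-graded $\ualg$-modules. The presentation therefore identifies $\Ext^1(\smod_w,K_\mu)$ with the dual of the component of weight $\mu-\mathrm{code}(w)$ in $\Ann_\ualg(u_w)/\ualg_+\Ann_\ualg(u_w)$, where $\ualg_+$ is the augmentation ideal. The minimal generators give a basis of this quotient, and they have distinct weights.
\end{proof}

In characteristic zero, Watanabe had noted that the inessential pairs can be dropped \cite[Remark 5.5]{W1}. The corollary shows that no other pair can be.

\section{Arbitrary diagrams}
\label{arbitrary}
Let $K$ be algebraically closed, and let $D$ be any diagram. Let $\gamma(t)$ be a polynomial curve in $N$, and let $m$ be the degree of $\gamma(t)u_D$. The homogeneous components of the coefficients of $\gamma$ of degree greater than $m$ lie in $\Ann_\ualg(u_D)$. We call their linear combinations, as $\gamma$ varies, the \textit{degree relations}. All the generators given in Theorems \ref{main} and \ref{minimal} are degree relations.

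\begin{thm}
\label{negative}
\begin{enumerate}
\item For every prime $\ell$ there is a diagram $D$ such that $\dim\smod_D$ is smaller in characteristic $\ell$ than in characteristic zero. Consequently $\Ann_\ualg(u_D)$ is not generated, in characteristic $\ell$, by elements of $\Ann_{\ualg_\ZZ}(u_D)$.
\item There is a diagram $D$ such that, in every characteristic, the degree relations do not generate $\Ann_\ualg(u_D)$.
\end{enumerate}
\end{thm}

The idea, in the spirit of Mn\"ev's universality theorem, is that any ideal generated by minors can be detected inside some $F_D$. Split $[1,n]$ into two intervals $P<Q$. Every $g\in N$ is uniquely $g_0(1+X)$, where $g_0$ is block diagonal and $X=(x_{pq})_{p\in P,q\in Q}$. Thus $K[X]\subset K[N]$. For $A\subset P$ and $A'\subset Q$, let $W(A,A')$ be the span of all minors of the $A\times A'$ submatrix of $X$, including the empty minor $1$.

\begin{lem}
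\label{rect}
For any product $W=\prod_kW(A_k,A'_k)$ there is a diagram $D$, independent of $K$, such that $F_D\cap K[X]=W$.
\end{lem}
\begin{proof}
Let $C_k=(P\setminus A_k)\cup A'_k$. The coordinates of $(1+X)u_{C_k}$ span $W(A_k,A'_k)$. Let $D$ consist of the $C_k$, together with $c$ copies of each column $\{p\}$, $p\in P$, and of each column $P\cup\{q\}$, $q\in Q$. The space $F(u_C)$ of such an additional column is spanned by the entries of column $p$, respectively $q$, of $g_0$. These entries include $1$.

Setting $g_0=1$ maps $F_D$ onto $W$, so $F_D\cap K[X]\subset W$. Conversely, $(1+X)u_{C_k}=g_0^{-1}gu_{C_k}$. So every element of $W$ is a combination of elements of $\prod_kF(u_{C_k})$, with coefficients which are polynomials in $g_0$ of bounded degree. For large $c$ the additional columns supply all such polynomials.
\end{proof}

Let $\delta_1,\ldots,\delta_h$ be minors of $X$, generating an ideal $\mathfrak J\subset K[X]$. For each $k$, choose a minor $\mu_k$ obtained from $\delta_k$ by deleting one row $p_k$ and one column. Choose a column $q_0\in Q$, and a polynomial $\eta\in\ZZ[X]$ which is homogeneous of degree $\eta_p$ in each row $p$. Put
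\[
f=\eta\cdot\prod_k\mu_k\cdot\prod_{p\in P}x_{pq_0}.
\]

\begin{lem}
\label{ideal}
There is a diagram $D$, independent of $K$, with the following properties.
\begin{enumerate}
\item If $f\in F_D$, then $f\in\mathfrak J$.
\item If $\eta^e\in\mathfrak J^e$ for some $e\geq1$, then $f^e\in(F_D)^e$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta_k$ be the determinant on $A_k\times A'_k$. Apply Lemma \ref{rect} to
\[
W=\prod_kW(A_k,A'_k)\cdot W(P,\{q_0\})^{|P|-1}\cdot\prod_pW(\{p\},Q)^{\eta_p}.
\]
The space $W$ is spanned by products of minors, one from each factor. If such a product uses no $\delta_k$ from the factors $W(A_k,A'_k)$, its degree is at most
\[
\sum_k(|A_k|-1)+|P|-1+\sum_p\eta_p=\deg f-1.
\]
This proves (1).

For (2), write $\eta^e$ as a sum of terms $c\,\delta_{k_1}\cdots\delta_{k_e}$, each with the same row degrees as $\eta^e$. Then $f^e$ is the sum of the terms
\[
\Bigl(c\prod_{i=1}^e\mu_{k_i}x_{p_{k_i}q_0}\Bigr)\cdot\prod_{i=1}^e\Bigl(\delta_{k_i}\prod_{k\neq k_i}\mu_k\prod_{p\neq p_{k_i}}x_{pq_0}\Bigr).
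\]
Since $\mu_kx_{p_kq_0}$ has the same row degrees as $\delta_k$, the first factor has degree $e\eta_p$ in row $p$. So it lies in $\prod_pW(\{p\},Q)^{e\eta_p}$, and $f^e\in W^e\subset(F_D)^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
(1): We use the matrix behind Lazarson's matroids \cite{Laz}. Label the rows of $X$ by $1,\ldots,\ell+1$ and its columns by $0,\ldots,\ell+1$, and let $q_0=0$. Take the minors
\[
x_{jj}\ \ (j\geq1),\qquad x_{i0}x_{kj}-x_{k0}x_{ij}\ \ (j\geq1,\ i<k,\ i\neq j\neq k),\qquad\det(x_{ij})_{i,j\geq1}.
\]
The corresponding $\mu_k$ are $1$, the entry $x_{i0}$, and a principal minor of size $\ell$.

After inverting the $x_{i0}$, the first two families give $x_{ij}=c_jx_{i0}$ for $i\neq j$, and $x_{jj}=0$. A matrix of size $s$ with zeros on the diagonal and ones elsewhere has determinant $(-1)^{s-1}(s-1)$. So the last minor becomes $\pm\ell\prod_jx_{\sigma(j)j}$, where $\sigma$ is any cyclic permutation of the rows. Thus, for $c$ large, the monomial $\eta=\prod_ix_{i0}^c\prod_jx_{\sigma(j)j}$ lies in $\mathfrak J$ in characteristic zero. By Lemma \ref{ideal}(2), $f\in F_D$ in characteristic zero.

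In characteristic $\ell$, consider the matrix with $x_{jj}=0$ for $j\geq 1$ and all other entries $1$. It is a zero of $\mathfrak J$, and $f$ takes the value $\pm(\ell-1)\neq0$ on it. By Lemma \ref{ideal}(1), $f\notin F_D$ in characteristic $\ell$.

Over every field, $F_D$ is spanned by the same finite set of integer polynomials. We have found an integer polynomial in their rational span whose reduction is not in their span modulo $\ell$. So their rank drops modulo $\ell$. For the last assertion, note that the image of $\Ann_{\ualg_\ZZ}(u_D)$ spans, over any field, a subspace of $\ualg$ whose codimension is the dimension of $\smod_D$ in characteristic zero.

(2): Let $X$ have size $6\times4$, and let $q_0=4$. Let $\mathfrak J_1$ be generated by the five minors
\begin{gather*}
x_{12},\qquad x_{11}x_{22}-x_{12}x_{21},\qquad x_{11}x_{33}-x_{13}x_{31},\\
x_{13}x_{24}-x_{14}x_{23},\qquad x_{22}x_{33}-x_{23}x_{32},
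\end{gather*}
with $\mu_k$ equal to $1,x_{21},x_{33},x_{24},x_{33}$ respectively. Modulo $\mathfrak J_1$ we have
\[
x_{11}^2x_{24}x_{32}x_{33}\equiv x_{11}x_{13}x_{31}x_{24}x_{32}\equiv x_{11}x_{31}x_{14}x_{23}x_{32}\equiv x_{11}x_{22}x_{31}x_{14}x_{33}\equiv0 .
\]
So $\eta'=x_{11}x_{24}x_{32}x_{33}$ satisfies $\eta'^2\in\mathfrak J_1$. Define $\mathfrak J_2$ and $\eta''$ in the same way on rows $4,5,6$. Put $\mathfrak J=\mathfrak J_1+\mathfrak J_2$ and $\eta=\eta'\eta''$. Then $\eta^2\in\mathfrak J^2$, so $f^2\in(F_D)^2$.

Now work over $K[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$, and let $X$ consist of the two blocks
\[
\begin{pmatrix}\varepsilon_i&0&\varepsilon_i&1\\1&\varepsilon_i&\varepsilon_i&1\\1&1&1&1\end{pmatrix},\qquad i=1,2.
\]
All ten minors vanish, while $f=\varepsilon_1\varepsilon_2\neq0$. Hence $f\notin\mathfrak J$, and so $f\notin F_D$.

Let $\gamma$ be any curve, and let $m$ be the degree of $\gamma(t)u_D$. From $f^2\in(F_D)^2$ we get $2\deg_\gamma f\leq2m$. The monomial $f$ is a weight vector. So, as in Lemma \ref{duality}, it is orthogonal to the left ideal generated by all degree relations. But it is not orthogonal to $\Ann_\ualg(u_D)$, because $f\notin F_D$.
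\end{proof}

\begin{rem}
Part (1) also holds without flags. Let $\widetilde F_D$ be the space of functions $g\mapsto\xi(gu_D)$ on $GL_n$. This is Magyar's Weyl module, which he showed to commute with base change for northwest diagrams \cite{Mag1}. Take $D$ and $f$ from the proof of (1), and write $f(x)=\xi(xu_D)$ over $\QQ$, where $\xi$ is supported on a single weight $\mu$. Let $g=yhx$ be the Gauss decomposition, and let $\Delta_k$ be the leading principal minors. The entries in column $k$ of $y$ are minors on the columns $[1,k]$, divided by $\Delta_k$. So for $c$ large the function
\[
(\Delta_1\cdots\Delta_n)^c\,\xi(y^{-1}gu_D)=(\Delta_1\cdots\Delta_n)^c\,\mu(h)f(x)
\]
lies in $\widetilde F_{D^+}$, where $D^+$ is $D$ with $c$ copies of each $[1,k]$ added. It has integer coefficients by Gauss' lemma, and it restricts to $f$ on $N$. Its reduction modulo $\ell$ is not in $\widetilde F_{D^+}$, since that space restricts to $F_D$. Hence $\dim\widetilde F_{D^+}$ also drops in characteristic $\ell$.
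\end{rem}

\section{Questions}
\label{questions}
Theorem \ref{criterion} is restricted to strongly separated diagrams. Root powers do suffice for some others, such as $(\{2\},\{1,3\})$.

\begin{Q}
For which arbitrary diagrams is $\Ann_\ualg(u_D)=I_D$? Can the answer depend on the characteristic?
\end{Q}

When (R) fails, the relations of Theorem \ref{main} need not be minimal. For $D=(\{2\},\{3\})$, for instance, $e_{13}^2$ follows from the other three relations in characteristic zero.

\begin{Q}
What is $\Ext^1(\smod_D,K_\mu)$ for a general strongly separated diagram $D$?
\end{Q}

\begin{thebibliography}{99}
\bibitem{GRV} M. Gupta, K. N. Raghavan and S. Viswanath, Kostant--Kumar modules: presentation and multiplicities, arXiv:2608.14098.
\bibitem{Jan} J. C. Jantzen, \textit{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Jos} A. Joseph, On the Demazure character formula, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 389--419.
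\bibitem{KP} W. Kra\'skiewicz and P. Pragacz, Schubert functors and Schubert polynomials, European J. Combin. 25 (2004), 1327--1344.
\bibitem{LLM} V. Lakshmibai, P. Littelmann and P. Magyar, Standard monomial theory for Bott-Samelson varieties, Compositio Math. 130 (2002), 293--318.
\bibitem{LM} V. Lakshmibai and P. Magyar, Standard monomial theory for Bott-Samelson varieties of $GL(n)$, Publ. RIMS 34 (1998), 229--248.
\bibitem{Laz} T. Lazarson, The representation problem for independence functions, J. London Math. Soc. 33 (1958), 21--25.
\bibitem{LZ} B. Leclerc and A. Zelevinsky, Quasicommuting families of quantum Pl\"ucker coordinates, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85--108.
\bibitem{Mag1} P. Magyar, Borel-Weil theorem for configuration varieties and Schur modules, Adv. Math. 134 (1998), 328--366.
\bibitem{Mag2} P. Magyar, Schubert polynomials and Bott-Samelson varieties, Comment. Math. Helv. 73 (1998), 603--636.
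\bibitem{Mat} O. Mathieu, Formules de caract\`eres pour les alg\`ebres de Kac-Moody g\'en\'erales, Ast\'erisque 159--160 (1988).
\bibitem{Nao} K. Naoi, Demazure modules and graded limits of minimal affinizations, arXiv:1210.0175.
\bibitem{Pol} P. Polo, Vari\'et\'es de Schubert et excellentes filtrations, Ast\'erisque 173--174 (1989), 281--311.
\bibitem{Rav} B. Ravinder, Generalized Demazure modules and fusion products, arXiv:1504.01537.
\bibitem{Rea} N. Reading, Noncrossing arc diagrams and canonical join representations, SIAM J. Discrete Math. 29 (2015), 736--750.
\bibitem{RS} V. Reiner and M. Shimozono, Percentage-avoiding, northwest shapes and peelable tableaux, J. Combin. Theory Ser. A 82 (1998), 1--73.
\bibitem{W1} M. Watanabe, An approach toward Schubert positivities of polynomials using Kra\'skiewicz-Pragacz modules, arXiv:1406.6203.
\bibitem{W2} M. Watanabe, Tensor product of Kra\'skiewicz and Pragacz's modules, arXiv:1410.7981.
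\bibitem{W3} M. Watanabe, Kra\'skiewicz-Pragacz modules and Ringel duality, arXiv:1504.04657.
\end{thebibliography}

\end{document}
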